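\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{claimone}{Claim 1}
\newtheorem*{claimtwo}{Claim 2}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill $\blacksquare$\par\smallskip}

\newcommand\IZF{\textup{IZF}}
\newcommand\ZFU{\textup{ZFU}}
\newcommand\D{\Diamond}
\newcommand\X{\mathscr{X}}
\newcommand\K{\mathscr{K}}
\def\<#1>{\left\langle#1\right\rangle}

\title{\textbf{Zorn's Lemma and Reflection in Intuitionistic Set Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

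\begin{document}

\begin{abstract}
The Relation Reflection Scheme asserts that every set can be closed under a total class relation. It is a theorem of ZF, but the proof uses least ranks, which intuitionistic ZF (IZF) does not provide. We show that IZF proves the scheme in the presence of Zorn's Lemma, a choice principle that does not imply excluded middle. Consequently, over IZF with Zorn's Lemma, Dependent Choice implies both Relativized Dependent Choice and the Reflection Principle. The proof attaches to each truth value a classical model of set theory with urelements in which cardinality is definable. Whether Zorn's Lemma can be removed is left open.
\end{abstract}
\maketitle

\section{Introduction}

Closure arguments in set theory collect witnesses, then witnesses for the witnesses, and so on. In ZF this process can be made canonical by always taking the witnesses of least rank. In intuitionistic set theory the Collection Principle still supplies each single step, but nothing tells us how to string infinitely many steps together. Aczel \cite{Aczel} isolated the missing principle as the \textit{Relation Reflection Scheme}.
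\begin{itemize}
\item[] (RRS) If $\X$ and $R$ are classes and $\forall x\in\X\,\exists y\in\X\,R(x,y)$, then every set $a\subseteq\X$ is included in a set $b\subseteq\X$ such that $\forall x\in b\,\exists y\in b\,R(x,y)$.
\end{itemize}
A close relative is the L\'evy--Montague Reflection Principle.
\begin{itemize}
\item[] (RP) Every set is included in a transitive set $t$ such that $\varphi(\vec x)\leftrightarrow\varphi^t(\vec x)$ for all $\vec x\in t$.
\end{itemize}
To our knowledge, it is open whether $\IZF$, which includes Collection, proves RRS or RP, and whether Dependent Choice (DC) implies its class form RDC over $\IZF$.

A classical theory with the same difficulty is $\ZFU$, set theory with urelements. There Collection implies RP if the Axiom of Choice holds \cite{YaoAxiom}, but not in general \cite{GlazerYao}. Over $\IZF$ the Axiom of Choice implies excluded middle, so the appropriate choice principle is Zorn's Lemma (ZL), which does not. We answer the questions above in its presence. The main results, proved in Section \ref{section:IZF}, are the following.

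\begin{theorem}
$\IZF$ + ZL proves RRS.
\end{theorem}

\begin{theorem}
Over $\IZF$ + ZL, DC is equivalent to RDC.
\end{theorem}

\begin{theorem}
$\IZF$ + ZL + DC proves RP.
\end{theorem}

\noindent These theorems fall short of settling the questions for $\IZF$ alone: we can neither remove ZL nor show that it is needed.

The method is adapted from Yao \cite{YaoPlenitude}, who derives RP from Collection in $\ZFU$ when cardinality is definable and urelements can be duplicated. His idea is to run the closure process on cardinals, where no choices have to be made, and to collect actual urelements only after the height of the reflecting set has been fixed. In Section \ref{section:ZFU} we show that each truth value $q$ of $\IZF$ determines a classical model $M_q$ of $\ZFU$ whose urelements are the sets of the intuitionistic universe. Every set thereby has a cardinality at each $q$. In Section \ref{section:IZF} we first close off these cardinalities, for all $q$ together, and then collect sets. The automorphisms used in \cite{YaoPlenitude} are not available here, and their work is done by Set Induction and the Erd\H os--Rado theorem.

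\section{Preliminaries}

This section fixes notation and recalls the background results.

The axioms of $\IZF$ are Extensionality, Pairing, Union, Infinity, Powerset, full Separation, Collection and Set Induction, over intuitionistic logic. Formulas may contain parameters. We use $\in$-recursion and inductively defined classes freely (see \cite{AczelRathjen}). $T(x)$ denotes the transitive closure of $\{x\}$.

A \textit{chain} in a partial order is a subset any two of whose elements are comparable, and $m$ is \textit{maximal} if $m\le x$ implies $m=x$. The choice principles we consider are as follows.
\begin{itemize}
\item[] (ZL) A partially ordered set in which every chain has a least upper bound has a maximal element.
\item[] (RDC) If $\X$ and $R$ are classes, $\forall x\in\X\,\exists y\in\X\,R(x,y)$ and $x_0\in\X$, then there is an $f:\omega\to\X$ with $f(0)=x_0$ and $R(f(n),f(n+1))$ for all $n$.
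\item[] (DC) The same statement with $\X$ a set.
\end{itemize}
ZL holds in every Heyting-valued extension of a model of ZFC (Grayson \cite{Grayson}; see also Bell \cite{Bell}). The extension by the three-element algebra satisfies ZL and DC but not excluded middle.

Aczel \cite{Aczel} shows that RDC is equivalent to RRS + DC. Friedman and \v S\v cedrov \cite{FriedmanScedrov} show that intuitionistic Replacement does not imply Collection, so the use of least ranks cannot simply be imitated. Powerset is essential to our results. By a theorem of S.-D.~Friedman, Gitman and Kanovei \cite{FGK}, ZFC without Powerset, formulated with Collection and the well-ordering principle, proves neither RP nor RDC.

$\ZFU$ is classical ZF with urelements, which may form a proper class. Following \cite{YaoPlenitude}, \textit{Plenitude}$^+$ is the statement that every set is equinumerous to a set of urelements. We will use the Erd\H os--Rado theorem \cite{ErdosRado}: under the Axiom of Choice, if $\lambda$ is an infinite cardinal, then every coloring of the pairs from $(2^\lambda)^+$ with $\lambda$ colors has a homogeneous set of size $\lambda^+$.

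From now on we work in $\IZF$. Let $\Omega=P(\{\emptyset\})$. We identify $q\in\Omega$ with the statement $\emptyset\in q$. By Separation, every statement is equivalent to a member of $\Omega$, its \textit{truth value}.

\begin{definition} Let $p,q\in\Omega$.
\begin{enumerate}
\item $\D_q\varphi$ abbreviates $(\varphi\to q)\to q$. We call $\varphi$ \textit{$q$-stable} if $\D_q\varphi\to\varphi$.
\item A subset $K$ of $U$ is \textit{$q$-stable} if $u\in K$ is $q$-stable for every $u\in U$.
\item $\Omega_p=\{q\in\Omega\mid p\to q\}$.
\end{enumerate}
\end{definition}

\noindent The operator $\D_q$ is double negation with $q$ in place of falsity, and it obeys the same laws. Each of $\varphi$ and $q$ implies $\D_q\varphi$, and $\D_q$ is monotone and commutes with conjunction. The statements $q$ and $\D_q\varphi$ are $q$-stable. Stability is preserved by conjunction, by universal quantification and by adding an arbitrary antecedent. We constantly use the rule that, \textit{in proving a $q$-stable statement from $\D_q\varphi$, one may assume $\varphi$}.

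\begin{prop}\label{prop:cover}
$\forall q\in\Omega_p\,\D_q\varphi$ is equivalent to $p\lor\varphi$.
\end{prop}
\begin{proof}
For the forward direction let $q$ be the truth value of $p\lor\varphi$. Since $\varphi\to q$, from $\D_q\varphi$ we get $q$. The converse is immediate.
\end{proof}

\begin{prop}\label{prop:collection}
Let $a$ be a set.
\begin{enumerate}
\item There is a $b$ such that $\forall x\in a\,(\exists y\,\varphi(x,y)\to\exists y\in b\,\varphi(x,y))$.
\item If $\varphi(x,y)$ is preserved when $y$ is replaced by a superset, then there is a $y_0$ such that $\forall x\in a\,(\exists y\,\varphi(x,y)\to\varphi(x,y_0))$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Collection to $\{x\in a\mid\exists y\,\varphi(x,y)\}$. For (2), let $y_0=\bigcup b$.
\end{proof}

\noindent We refer to both parts simply as Collection. A typical use of (2) is to pass from $\forall q\in Z\,\D_q\exists y\,\varphi(q,y)$, where $Z\subseteq\Omega$, to a single $y_0$ with $\forall q\in Z\,\D_q\varphi(q,y_0)$.

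A class relation $R$ is \textit{total} if $\forall x\exists y\,R(x,y)$. A set $b$ is \textit{$R$-closed} if $\forall x\in b\,\exists y\in b\,R(x,y)$. Any union of $R$-closed sets is $R$-closed. We end the section with a reduction.

\begin{prop}\label{prop:reduction}
Suppose that for every total relation $R$, every set belongs to an $R$-closed set. Then RRS holds.
\end{prop}
\begin{proof}
Let $\X$, $R$ and $a$ be as in RRS. Let $R'(u,v)$ say that $v\subseteq\X$ and that every $x\in u\cap\X$ has an $R$-successor in $v$. By Collection, $R'$ is total. If $c$ is $R'$-closed and $a\in c$, then $b=\X\cap\bigcup c$ is as required.
\end{proof}

\section{$\ZFU$ Results}\label{section:ZFU}

\subsection{The models $M_q$}
The construction below is the negative interpretation of set theory due to H.~Friedman \cite{Friedman73}, with an arbitrary truth value as falsity as in \cite{Friedman78}. It can also be seen as a Heyting-valued model in the sense of \cite{Grayson}. The only modification is that we keep the original sets as urelements.

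\begin{definition}
The \textit{names} form the least class that contains $x^\bullet=\<0,x>$ for every set $x$, and $u^\circ=\<1,u>$ for every set $u$ of names. For $q\in\Omega$, the structure $M_q$ has the names as its objects. Its equality $\approx$ is defined recursively as follows.
\begin{itemize}
\item[] $x^\bullet\approx y^\bullet$ iff $\D_q(x=y)$;
\item[] $x^\bullet\approx u^\circ$ iff $u^\circ\approx x^\bullet$ iff $q$;
\item[] $u^\circ\approx v^\circ$ iff $\forall s\in u\,\D_q\exists t\in v\,(s\approx t)$ and $\forall t\in v\,\D_q\exists s\in u\,(s\approx t)$.
\end{itemize}
Its membership relation is given by: $s\mathrel\varepsilon u^\circ$ iff $\D_q\exists t\in u\,(s\approx t)$, and $s\mathrel\varepsilon x^\bullet$ iff $q$. For each formula $\varphi(x_1,\dots,x_n)$ of $\IZF$, the structure has a predicate $\varphi^\bullet$, which holds of $s_1,\dots,s_n$ iff
$$\D_q\exists x_1\dots x_n\,(s_1\approx x_1^\bullet\land\dots\land s_n\approx x_n^\bullet\land\varphi(x_1,\dots,x_n)).$$
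The urelement predicate is $(x=x)^\bullet$. The statement $M_q\models\theta$ is obtained from $\theta$ by reading falsity as $q$, restricting quantifiers to names, and placing $\D_q$ before each disjunction and each existential quantifier.
\end{definition}

\noindent For each $\theta$, the statement $M_q\models\theta$ is a formula of $\IZF$ with $q$ as a variable. It is $q$-stable, so classical logic is sound for $M_q$. For a set $X$, put $X^*=\{x^\bullet\mid x\in X\}^\circ$.

\begin{lemma}\label{lemma:Mq}
For every $q\in\Omega$, the structure $M_q$ satisfies $\ZFU$ + Collection, with the schemes extended to the predicates $\varphi^\bullet$. Moreover, in $M_q$:
\begin{enumerate}
\item every set of urelements has the form $X^*$, and every subset of $X^*$ has the form $Y^*$ with $Y\subseteq X$;
\item every set is equinumerous to some $X^*$, so Plenitude$^+$ holds;
\item $\omega^*$ is infinite.
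\end{enumerate}
\end{lemma}
\begin{proof}
Induction on names shows that $\approx$ is an equivalence relation respected by $\varepsilon$ and by the predicates. Extensionality for sets and the emptiness of urelements hold by definition. The pair of $s$ and $t$ is $\{s,t\}^\circ$, and the union of $u^\circ$ is $(\bigcup\{v\mid v^\circ\in u\})^\circ$.

Separation is witnessed by $\{s\in u\mid M_q\models\theta(s)\}^\circ$. In particular, every subset of $u^\circ$ in $M_q$ is equal to some $v^\circ$ with $v\subseteq u$. So $\{v^\circ\mid v\subseteq u\}^\circ$ is the power set of $u^\circ$. For Collection, suppose that $\forall s\in u\,\D_q\exists t\,(M_q\models\theta(s,t))$. Proposition \ref{prop:collection} gives a set $v$ of names with $\forall s\in u\,\D_q\exists t\in v\,(M_q\models\theta(s,t))$, and $v^\circ$ is a collecting set. Set Induction in $M_q$ follows by induction on names, since interpreted formulas are stable and respect $\approx$.

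Let $\hat n=\{\hat m\mid m<n\}^\circ$. Then $\{\hat n\mid n\in\omega\}^\circ$ is inductive in $M_q$, which gives Infinity. The map $n^\bullet\mapsto\hat n$ sends $\omega^*$ onto this set, which gives (3).

For (1), if $u^\circ$ is a set of urelements, let $X=\{x\mid x^\bullet\in u\}$. The second part follows from the description of subsets above.

For (2), given $u^\circ$ and $s\in u$, let $c(s)=\{t\in u\mid t\approx s\}$. If $s\approx s'$, then $c(s)=c(s')$. If $\D_q(c(s)=c(s'))$, then $s\approx s'$ by stability. So $s\mapsto c(s)^\bullet$ is, in $M_q$, a bijection from $u^\circ$ onto $\{c(s)\mid s\in u\}^*$.
\end{proof}

When arguing inside $M_q$ we write $x$ for the urelement $x^\bullet$. The following rules for passing in and out of $M_q$ are immediate from the definitions.
\begin{itemize}
\item $M_q\models\varphi^\bullet(\vec x)$ iff $\D_q\varphi(\vec x)$. Quantifiers over the urelements of $M_q$ amount to $\forall x$ and $\D_q\exists x$.
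\item If $\forall\vec x\,(\varphi_1\land\dots\land\varphi_k\to\exists y\,\psi)$ holds, then $M_q$ satisfies the corresponding statement about urelements with $\varphi_i^\bullet$ and $\psi^\bullet$. In particular, definable operations on sets act on the urelements of $M_q$, and a function $X\to Y$ induces a function $X^*\to Y^*$.
\item In $M_q$ we have $X^*=\{z\mid(z\in X)^\bullet\}$, so $X\mapsto X^*$ is definable there.
\item Let $K$ and $K'$ be $q$-stable subsets of $U$. If $\D_q(K=K')$, or if $M_q\models K^*=K'^*$, then $K=K'$.
\end{itemize}

\begin{definition}
$X\le_qY$ means that in $M_q$ there is an injection from $X^*$ into $Y^*$. $X\le^pY$ means that $X\le_qY$ for all $q\in\Omega_p$.
\end{definition}
\noindent Both relations are transitive and extend inclusion, and $X\le_qY$ is $q$-stable.

\subsection{Cardinality}
Zorn's Lemma enters the paper only through the next lemma. It is important that the comparison is made for all truth values at once.

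\begin{lemma}\label{lemma:comparison}
Assume ZL. Let $Z\subseteq\Omega$, and let $\<X_q\mid q\in Z>$ and $\<Y_q\mid q\in Z>$ be families of sets. There is a family $\<f_q\mid q\in Z>$ with $f_q\subseteq X_q\times Y_q$ such that, for each $q\in Z$, the relation $f_q$ induces in $M_q$ a partial injection from $X_q^*$ to $Y_q^*$ whose domain is $X_q^*$ or whose range is $Y_q^*$.
\end{lemma}
\begin{proof}
Consider triples $\<q,x,y>$ with $q\in Z$, $x\in X_q$ and $y\in Y_q$. Call $\<q,x,y>$ and $\<q',x',y'>$ \textit{compatible} if
$$q=q'\ \to\ \bigl(\D_q(x=x')\leftrightarrow\D_q(y=y')\bigr).$$
Compatibility is reflexive and symmetric. The sets of pairwise compatible triples are closed under unions of chains, so there is a maximal one, $f$. Let $f_q=\{\<x,y>\mid\<q,x,y>\in f\}$. It induces a partial injection in $M_q$.

Suppose that $x\in X_q$ and $y\in Y_q$, and that in $M_q$ the element $x$ is outside the domain and $y$ is outside the range. This means that for every $\<x',y'>\in f_q$, both $x=x'$ and $y=y'$ imply $q$. Then $\D_q(x=x')$ and $\D_q(y=y')$ are both equivalent to $q$, so $\<q,x,y>$ is compatible with every member of $f$. By maximality $\<x,y>\in f_q$. Taking $x'=x$ gives $q$, which is a contradiction in $M_q$.
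\end{proof}

\begin{corollary}
Assume ZL. Every $M_q$ satisfies the Axiom of Choice.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:Mq} (2) and Lemma \ref{lemma:comparison}, any two sets of $M_q$ are comparable in size. So every set injects into its Hartogs number.
\end{proof}

\noindent \textit{We assume ZL for the rest of the paper.} Cardinality is then definable in $M_q$ by initial ordinals. Inside $M_q$ we write $|X|$ for the cardinality of $X^*$ when $X$ is an urelement. By Lemma \ref{lemma:Mq} (2), every cardinal of $M_q$ has this form.

For a set $S$, let $\widehat S=P(\Omega\times P(S))$. The next lemma turns bounds at the individual truth values into a single code.

\begin{lemma}\label{lemma:coding}
Let $t$ be a function on $\Omega_p\times B$ such that $\{t(q,b)\mid b\in B\}\le_qS$ for all $q\in\Omega_p$. Then there is a function $k:B\to\widehat S$ such that
$$k(b)=k(b')\ \to\ \forall q\in\Omega_p\,\D_q\bigl(t(q,b)=t(q,b')\bigr).$$
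In particular, if $B\le^pS$, there is a $k:B\to\widehat S$ such that $k(b)=k(b')$ implies $p\lor b=b'$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:comparison} to $X_q=\{t(q,b)\mid b\in B\}$ and $Y_q=P(S)$. In $M_q$, the set $P(S)^*$ maps onto the power set of $S^*$ by Lemma \ref{lemma:Mq} (1), so it is larger than $X_q^*$. Hence the domain of $f_q$ is $X_q^*$. Let
$$k(b)=\{\<q,s>\mid q\in\Omega_p\land\<t(q,b),s>\in f_q\}.$$
Suppose that $k(b)=k(b')$ and $q\in\Omega_p$. We have $\D_q\exists s\,\<t(q,b),s>\in f_q$. For any such $s$ we also have $\<t(q,b'),s>\in f_q$, so $\D_q(t(q,b)=t(q,b'))$ by injectivity. For the last sentence, take $t(q,b)=b$ and use Proposition \ref{prop:cover}.
\end{proof}

\begin{definition}
A set $Q$ of pairs is a \textit{$p$-bisimulation} if $xQy$ implies
$$\forall x'\in x\,(p\lor\exists y'\in y\ x'Qy')\quad\text{and}\quad\forall y'\in y\,(p\lor\exists x'\in x\ x'Qy').$$
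We write $x\sim_py$ if some $p$-bisimulation relates $x$ to $y$.
\end{definition}

\begin{lemma}\label{lemma:collapse}
For all $p$ and $Y$, there is a set $\Delta$ such that whenever $T(\gamma)\le^pY$, there is a $\delta\in\Delta$ with $\gamma\sim_p\delta$.
\end{lemma}
\begin{proof}
Say that $\<E,d>\in P(\widehat Y\times\widehat Y)\times\widehat Y$ is a \textit{code} of $\gamma$ if there is a $k:T(\gamma)\to\widehat Y$ such that $k(z)=k(z')$ implies $p\lor z=z'$, and
$$E=\{\<k(z'),k(z)>\mid z'\in z\in T(\gamma)\},\qquad d=k(\gamma).$$
By Lemma \ref{lemma:coding}, every $\gamma$ with $T(\gamma)\le^pY$ has a code. By Collection, there is a set $\Delta$ such that every code of some set is a code of a member of $\Delta$.

Suppose that $\gamma$ and $\delta$ have the same code, witnessed by $k$ and $l$. Relate $z\in T(\gamma)$ to $w\in T(\delta)$ when $k(z)=l(w)$. This relates $\gamma$ to $\delta$. If $k(z)=l(w)$ and $z'\in z$, then $\<k(z'),k(z)>=\<l(w'),l(w'')>$ for some $w'\in w''\in T(\delta)$. Since $l(w'')=l(w)$, either $p$ holds or $w'\in w$. The other clause is symmetric, so the relation is a $p$-bisimulation.
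\end{proof}

If $p$ is false, then $\Omega_p=\Omega$, and $\sim_p$ is equality by Set Induction and Extensionality. It follows that
$${\downarrow}x=\{y\mid\forall r\in\Omega\ \ T(y)\le_rT(x)\}$$
is a set. We measure a set $x$ by the cardinalities of
$$h(x)={\downarrow}x\ \cup\ P(\Omega\times T(x)).$$
We do not claim that the urelements $x$ with $|h(x)|\le\kappa$ form a set in $M_q$. The following weaker statement is enough.

\begin{lemma}\label{lemma:bounded}
For every set $Y$ there is a set $S$ such that every $M_q$ satisfies the following. If $\mathcal A$ is a set of urelements and $|h(x)|\le|Y|$ for all $x\in\mathcal A$, then the power set of $\mathcal A$ has size at most $|S|$.
\end{lemma}
\begin{proof}
We begin outside the models. Put $Z(x,y)=\{r\in\Omega\mid T(x)\le_rT(y)\}$. Call $g\subseteq\Omega\times T(x)$ a \textit{trace of $y$ on $x$} if for every $r\in\Omega$ the fibre $g_r=\{z\mid\<r,z>\in g\}$ satisfies
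$$M_r\models|g_r|=\min(|T(x)|,|T(y)|).$$
Traces exist: compare $T(x)$ with $T(y)$ by Lemma \ref{lemma:comparison} and let $g_r$ be the domain of $f_r$. We observe the following.
\begin{itemize}
\item[$(*)$] If $y$ and $y'$ have a common trace on $x$, and $Z(x,y)=Z(y,y')$, then $Z(y,y')=\Omega$.
\end{itemize}
To see this, fix $r$ and argue in $M_r$. If $|T(x)|\le|T(y)|$, then $|T(y)|\le|T(y')|$ because $Z(x,y)=Z(y,y')$. Otherwise $\min(|T(x)|,|T(y')|)=|T(y)|<|T(x)|$, so $|T(y)|=|T(y')|$. In both cases $|T(y)|\le|T(y')|$.

Now fix $q$ and argue in $M_q$. Let $\kappa$ be an infinite cardinal with $|Y|,|P(\Omega)|\le\kappa$. We claim that every $\mathcal A$ as in the statement has size at most $2^{\kappa^+}$. Suppose not. Well-order $\mathcal A$, and color each increasing pair $x,y$ by $Z(x,y)\in P(\Omega)^*$. The Erd\H os--Rado theorem gives distinct $x_i\in\mathcal A$ for $i\le\kappa^+$ such that $Z(x_i,x_j)$ is the same for all $i<j$.

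Choose a trace of each $x_j$ on $x_0$. These traces lie in $h(x_0)^*$, which has size at most $\kappa$. So $x_i$ and $x_j$ have a common trace for some $0<i<j$. By $(*)$, the common color is $\Omega$. But then $x_i\in({\downarrow}x_{\kappa^+})^*$ for all $i<\kappa^+$, contradicting $|h(x_{\kappa^+})|\le\kappa$.

Thus in each $M_q$ there is an $S$ as required. Any superset of it also works, so Collection over $q\in\Omega$ gives a single $S$.
\end{proof}

\section{$\IZF$ Results}\label{section:IZF}

\subsection{Ascents}
We fix $p\in\Omega$. In the application, $p$ will be the truth value of the statement to be proved. Since $\D_pp$ implies $p$, conclusions of the form $\D_p\varphi$ will be as good as $\varphi$ itself. The first lemma says that a set which is large at $p$ is large at every $q\in\Omega_p$.

\begin{lemma}\label{lemma:large}
If $M_p\models|Y'|>|P(\Omega\times Y)|$, then $\D_p(Y\le^pY')$.
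\end{lemma}
\begin{proof}
Let $\<f_q\mid q\in\Omega>$ compare $Y'$ with $Y$ as in Lemma \ref{lemma:comparison}. Define $k:Y'\to P(\Omega\times Y)$ by $k(z)=\{\<q,s>\mid\<z,s>\in f_q\}$. The function that $k$ induces in $M_p$ is not injective. So we may assume that there are $z,z'\in Y'$ such that $k(z)=k(z')$ and $z=z'$ implies $p$.

Let $q\in\Omega_p$. Then $z=z'$ implies $q$, so $z$ and $z'$ are distinct in $M_q$. If $z$ were in the domain of $f_q$, then $z'$ would have the same image, which is impossible. Hence the range of $f_q$ is $Y^*$, and $Y\le_qY'$.
\end{proof}

\begin{definition}
A formula $\Phi(x,y)$ is an \textit{ascent} if $\forall x\exists y\,\Phi(x,y)$, and $\Phi(x,y)\land y\le^py'$ implies $\Phi(x,y')$.
\end{definition}

The next proof is where dependent choices are replaced by a recursion on cardinals, as in \cite{YaoPlenitude}.

\begin{lemma}\label{lemma:pigeonhole}
Let $\Phi$ be an ascent and $S$ a set. Then $\D_p$ holds of the statement that there is a set $B$ with the following property. Whenever $t$ is a function on $\Omega_p\times B$ with $\{t(q,y)\mid y\in B\}\le_qS$ for all $q\in\Omega_p$, we have
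$$\D_p\,\exists y,y'\in B\ \bigl(\Phi(y,y')\land\forall q\in\Omega_p\,\D_q\,(t(q,y)=t(q,y'))\bigr).$$
\end{lemma}
\begin{proof}
Argue in $M_p$. For each urelement $y$ there is a $y_1$ with $\Phi^\bullet(y,y_1)$. By Lemma \ref{lemma:large}, $\Phi^\bullet(y,y')$ holds whenever $|y'|>|P(\Omega\times y_1)|$. So there is a least cardinal $\iota(y)$ such that $\Phi^\bullet(y,y')$ holds whenever $|y'|\ge\iota(y)$. For a cardinal $\kappa$, let
$$\mu(\kappa)=\min\{\iota(y)\mid|y|\ge\kappa\}.$$
Let $\theta$ be an infinite cardinal greater than $|\widehat S|$, and define $\kappa_j=\sup_{i<j}\mu(\kappa_i)$ by recursion on $j<\theta$. By Collection and Choice, pick urelements $y_j$ with $|y_j|\ge\kappa_j$ and $\iota(y_j)=\mu(\kappa_j)$. Then $\Phi^\bullet(y_i,y_j)$ for all $i<j$. Take $B$ with $B^*=\{y_j\mid j<\theta\}$. Every function from $B^*$ to $\widehat S^*$ takes the same value on some $y,y'\in B^*$ with $\Phi^\bullet(y,y')$.

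Leaving $M_p$, we may assume that we have a set $B$ of which $M_p$ believes this last sentence. Given $t$, apply that sentence to the function induced by the $k$ of Lemma \ref{lemma:coding}.
\end{proof}

The following lemma extends Collection from sets to classes of bounded cardinality, provided that the witnesses are bounded only in size.

\begin{lemma}\label{lemma:uniform}
Let $\psi$ be an ascent. Then
$$\D_p\ \forall Y\,\exists Y'\,\forall q\in\Omega_p\,\forall x\,\bigl(h(x)\le_qY\to\D_q\psi(x,Y')\bigr).$$
\end{lemma}
\begin{proof}
Let $O(q,Y,Y')$ be the $q$-stable statement $\forall x\,(h(x)\le_qY\to\D_q\psi(x,Y'))$. It is preserved when $Y$ shrinks or $Y'$ grows. Say that $Y$ is \textit{bad at $q$} if $\exists Y'\,O(q,Y,Y')$ implies $q$. Supersets of bad sets are bad. By Collection, there is a $Y_0$ which is bad at every $q\in\Omega_p$ at which some set is bad. Let
$$Z=\{q\in\Omega_p\mid Y_0\text{ is bad at }q\}.$$

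Suppose first that every $q\in Z$ is true. Then for all $Y$ and all $q\in\Omega_p$, the badness of $Y$ at $q$ implies $q$. This says exactly that $\D_q\exists Y'\,O(q,Y,Y')$. By Collection and stability, a single $Y'$ satisfies $O(q,Y,Y')$ for all $q\in\Omega_p$, as desired. It therefore suffices to prove $\D_p(\forall q\in Z\ q)$.

Define
\begin{align*}
\chi(q,x,y,y')&\ :\leftrightarrow\ h(x)\le_qY_0\ \land\ (\psi(x,y)\to q)\ \land\ \psi(x,y'),\\
\Phi(y,y')&\ :\leftrightarrow\ \forall q\in Z\,\D_q\exists x\,\chi(q,x,y,y').
\end{align*}
We check that $\Phi$ is an ascent. It is upward closed in $y'$ because $\psi$ is. Fix $y$ and $q\in Z$. Since $O(q,Y_0,y)$ implies $q$, in $M_q$ there is an $x$ with $|h(x)|\le|Y_0|$ and $\neg\psi^\bullet(x,y)$. As $\psi$ is total, $\D_q\exists y'\exists x\,\chi(q,x,y,y')$. Collection over $q\in Z$ gives a single $y'$ with $\Phi(y,y')$.

Let $S$ be given by Lemma \ref{lemma:bounded} for $Y_0$, and assume that $B$ is as in Lemma \ref{lemma:pigeonhole} for $\Phi$ and $S$. By Collection, there is a set $A$ such that for all $q\in Z$ and $y,y'\in B$, if some $x$ satisfies $\chi(q,x,y,y')$, then some $x\in A$ does. For $q\in\Omega_p$ and $y\in B$, let
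$$t(q,y)=\{x\in A\mid h(x)\le_qY_0\ \land\ \D_q\psi(x,y)\}.$$
These are $q$-stable subsets of $A$. So in $M_q$ the map $K\mapsto K^*$ injects $\{t(q,y)\mid y\in B\}^*$ into the power set of $\{x\in A^*\mid|h(x)|\le|Y_0|\}$. Hence $\{t(q,y)\mid y\in B\}\le_qS$. By the choice of $B$, we may assume that there are $y,y'\in B$ with $\Phi(y,y')$ and $t(q,y)=t(q,y')$ for all $q\in\Omega_p$.

Let $q\in Z$. To prove $q$, we may assume that $\chi(q,x,y,y')$ for some $x\in A$. Then $x\in t(q,y')=t(q,y)$, so $\D_q\psi(x,y)$. Since $\psi(x,y)\to q$, we obtain $q$.
\end{proof}

\subsection{Fixed points}
We next show that certain descending iterations stop at a stage that can be named in advance.

\begin{definition}
Let $U$ be a set.
\begin{enumerate}
\item A \textit{field} over $U$ is a set $X\subseteq\Omega_p\times U$ such that each fibre $X_q$ is a $q$-stable subset of $U$. An \textit{operator} over $U$ is an inclusion-preserving map $\Gamma$ from fields to fields.
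\item For an arbitrary set $\alpha$, the field $\Gamma^\alpha$ is defined by $\in$-recursion:
$$\Gamma^\alpha=\{v\in\Omega_p\times U\mid\forall\beta\in\alpha\ \ v\in\Gamma(\Gamma^\beta)\}.$$
\item $\K_q$ is the set of all intersections, taken inside $U$, of sets of the form $\Gamma(X)_q$. The operator $\Gamma$ is \textit{$S$-short} if the following holds in $M_q$ for each $q\in\Omega_p$: every subset of $\{K^*\mid K\in\K_q^*\}$ that is well-ordered by reverse inclusion has size at most $|S|$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:iterates}
If $\delta\subseteq\alpha$, then $\Gamma^\alpha\subseteq\Gamma^\delta$. If $\gamma\sim_p\delta$, then $\Gamma^\gamma=\Gamma^\delta$.
\end{prop}
\begin{proof}
The first part is clear. For the second, fix a $p$-bisimulation $Q$ and use Set Induction on $\gamma$. Suppose that $\gamma Q\delta$, $\<q,u>\in\Gamma^\delta$ and $\beta\in\gamma$. If $p$ holds, then so does $q$, and $u\in\Gamma(\Gamma^\beta)_q$ by stability. In the other case $\beta Q\beta'$ for some $\beta'\in\delta$. Then $\Gamma^\beta=\Gamma^{\beta'}$ by the induction hypothesis, and again $u\in\Gamma(\Gamma^\beta)_q$. So $\Gamma^\delta\subseteq\Gamma^\gamma$. The reverse inclusion is proved in the same way.
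\end{proof}

In our key lemma, the point is that $\rho$ does not depend on $U$ or $\Gamma$.

\begin{lemma}\label{lemma:fixedpoint}
Let $S$ be a set. Then $\D_p$ holds of the statement that there is a set $\rho$ with the following property. For every set $U$ and every $S$-short operator $\Gamma$ over $U$,
$$\D_p\,\bigl(\text{there is a field $X$ with }\Gamma^\rho\subseteq X\subseteq\Gamma(X)\bigr).$$
\end{lemma}
\begin{proof}
Say that $\alpha$ \textit{dominates} $y$ if
$$\forall q\in\Omega_p\,\forall\gamma\,\bigl(h(\gamma)\le_qy\to\D_q\exists\delta\subseteq\alpha\ (\gamma\sim_p\delta)\bigr).$$
This is preserved when $\alpha$ grows. The formula $T(x)\le^py$ is an ascent. So by Lemma \ref{lemma:uniform} we may assume that for every $y$ there is a $Y'$ such that $h(\gamma)\le_qy$ implies $\D_q(T(\gamma)\le^pY')$ for all $\gamma$ and all $q\in\Omega_p$. If $\Delta$ is given by Lemma \ref{lemma:collapse} for $Y'$, then $\bigcup\Delta$ dominates $y$. Thus every set is dominated, and
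$$\Phi(y,y')\ :\leftrightarrow\ \exists\alpha\,\bigl(\alpha\text{ dominates }y\ \land\ h(\{\alpha\})\le^py'\bigr)$$
is an ascent. Assume that $B$ is as in Lemma \ref{lemma:pigeonhole} for $\Phi$ and $S$. By Collection, some $\rho$ dominates every $y\in B$.

Now let $\Gamma$ be an $S$-short operator over $U$. For each set $y$, define a field $e^y$ by
$$e^y_q=\{u\in U\mid\forall\gamma\,(h(\gamma)\le_qy\to u\in\Gamma^\gamma_q)\}.$$
If $\alpha$ dominates $y$, then $\Gamma^\alpha\subseteq e^y$, by Proposition \ref{prop:iterates} and the stability of the fibres. If $\alpha$ witnesses $\Phi(y,y')$, it follows that
\begin{equation}\label{eq:step}
e^{y'}\subseteq\Gamma^{\{\alpha\}}=\Gamma(\Gamma^\alpha)\subseteq\Gamma(e^y).
\end{equation}

Fix $q\in\Omega_p$. Each $e^y_q$ belongs to $\K_q$, and $y\le_qy'$ implies $e^{y'}_q\subseteq e^y_q$. So in $M_q$ the set $(e^y_q)^*$ is a non-increasing function of the cardinal $|y|$. Hence $\{(e^y_q)^*\mid y\in B^*\}$ is well-ordered by reverse inclusion, and it has size at most $|S|$ by shortness. As the fibres are stable, $\{e^y_q\mid y\in B\}\le_qS$.

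By the choice of $B$, we may assume that there are $y,y'\in B$ with $\Phi(y,y')$ and $\D_q(e^y_q=e^{y'}_q)$ for all $q\in\Omega_p$. Then $e^y=e^{y'}$ by stability. The field $X=e^y$ satisfies $X\subseteq\Gamma(X)$ by \eqref{eq:step}, and $\Gamma^\rho\subseteq X$ because $\rho$ dominates $y$.
\end{proof}

\subsection{Reflection}
We use Lemma \ref{lemma:fixedpoint} twice. The first application fixes the height of a closed set, and the second fixes its width.

\begin{thmone}
$\IZF$ + ZL proves RRS.
\end{thmone}
\begin{proof}
Let $R$ be total, and call $x$ \textit{good} if it belongs to an $R$-closed set. By Proposition \ref{prop:reduction}, it suffices to show that every set is good. Let $p$ be the truth value of this statement.

By Collection over $\Omega$, there is a set $a$ such that for every $x$, the statement ``$x$ is good'' is equivalent to ``$x'$ is good'' for some $x'\in a$. So $p$ holds if every member of $a$ is good. Since $p$ is $p$-stable, in proving it we may assume any $\varphi$ for which we know $\D_p\varphi$.

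\begin{claimone}
We may assume that there are a class $E$ and a set $W$ such that
\begin{enumerate}
\item $a\subseteq E$;
\item $\forall x\in E\,\exists z\in E\ R(x,z)$;
\item $h(x)\le^pW$ for all $x\in E$.
\end{enumerate}
\end{claimone}
\begin{claimproof}
For a set $X$ of pairs, let $[X]$ be the class
$$[X]=\{x\mid\forall q\in\Omega_p\,\D_q\exists w\in X_q\ (h(x)\le_qw)\}.$$
For each set $W$, define an operator $\Gamma_W$ over $P(W)$ by
$$\Gamma_W(X)_q=\{w\subseteq W\mid\forall x\,\bigl(h(x)\le_qw\to\D_q\exists z\in[X]\ R(x,z)\bigr)\}.$$
Every $K\in\K_q$ is downward closed in $P(W)$ under $\le_q$. So in $M_q$ the sets $K^*$ are initial segments of $P(W)^*$ under the pre-well-ordering by $|w|$, and they are well-ordered by inclusion. A family of them that is also well-ordered by reverse inclusion is finite. Hence every $\Gamma_W$ is $\omega$-short. By Set Induction on $\alpha$, if $W\subseteq W'$ then $\Gamma_W^\alpha\subseteq\Gamma_{W'}^\alpha$.

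The formula $\exists z\,(R(x,z)\land h(z)\le^py)$ is an ascent. By Lemma \ref{lemma:uniform}, we may assume that for every $Y$ there is a $Y'$ such that
\begin{equation}\label{eq:witness}
\forall q\in\Omega_p\,\forall x\,\bigl(h(x)\le_qY\to\D_q\exists z\,(R(x,z)\land h(z)\le^pY')\bigr).
\end{equation}
We show by Set Induction on $\alpha$ that for every $Y$ there is a $W\supseteq Y$ with $\Omega_p\times\{Y\}\subseteq\Gamma_W^\alpha$. Given $Y$, take $Y'$ as in \eqref{eq:witness}. By the induction hypothesis and Collection, there is a $W\supseteq Y\cup Y'$ such that $\Omega_p\times\{Y'\}\subseteq\Gamma_W^\beta$ for all $\beta\in\alpha$. Every $z$ with $h(z)\le^pY'$ then lies in each of the classes $[\Gamma_W^\beta]$. So \eqref{eq:witness} gives $\Omega_p\times\{Y\}\subseteq\Gamma_W^\alpha$.

Assume that $\rho$ is as in Lemma \ref{lemma:fixedpoint} for $S=\omega$. Let $Y=\bigcup_{x\in a}h(x)$, and take $W\supseteq Y$ with $\Omega_p\times\{Y\}\subseteq\Gamma_W^\rho$. We may assume that $X$ is a field with $\Gamma_W^\rho\subseteq X\subseteq\Gamma_W(X)$. Let $E=[X]$. Then (1) and (3) hold.

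For (2), let $x\in E$. Since $X\subseteq\Gamma_W(X)$, we have $\D_q\exists z\in E\,R(x,z)$ for every $q\in\Omega_p$. By Proposition \ref{prop:cover}, either $p$ holds or $x$ has a successor in $E$. If $p$ holds, then every $q\in\Omega_p$ is true and $E$ contains every set, so again $x$ has a successor in $E$.
\end{claimproof}

\begin{claimtwo}
We may assume that there is a set $G\supseteq a$ such that
$$\forall x\in G\,(p\lor\exists z\in G\ R(x,z)).$$
\end{claimtwo}
\begin{claimproof}
For each set $A$, define an operator $\Lambda_A$ over $A\cap E$ as follows. For a field $X$ over $A\cap E$, put
\begin{align*}
\mathrm{core}(X)&=\{z\in A\cap E\mid\forall r\in\Omega_p\ z\in X_r\},\\
\Lambda_A(X)_q&=\{x\in A\cap E\mid\D_q\exists z\in\mathrm{core}(X)\ R(x,z)\}.
\end{align*}
Let $S$ be given by Lemma \ref{lemma:bounded} for $W$. For $q\in\Omega_p$, item (3) of Claim 1 shows that in $M_q$ the power set of $(A\cap E)^*$ has size at most $|S|$. So $\Lambda_A$ is $S$-short, whatever $A$ is. By Set Induction on $\alpha$, if $A\subseteq A'$ then $\Lambda_A^\alpha\subseteq\Lambda_{A'}^\alpha$ and $\mathrm{core}(\Lambda_A^\alpha)\subseteq\mathrm{core}(\Lambda_{A'}^\alpha)$.

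We show by Set Induction on $\alpha$ that every $x\in E$ lies in $\mathrm{core}(\Lambda_A^\alpha)$ for some $A$. Take $z\in E$ with $R(x,z)$. By the induction hypothesis and Collection, there is an $A$ containing $x$ such that $z\in\mathrm{core}(\Lambda_A^\beta)$ for all $\beta\in\alpha$. Then $x\in\mathrm{core}(\Lambda_A^\alpha)$.

Assume that $\rho$ is as in Lemma \ref{lemma:fixedpoint} for $S$. By Collection, there is an $A$ with $a\subseteq\mathrm{core}(\Lambda_A^\rho)$. We may assume that $X$ is a field with $\Lambda_A^\rho\subseteq X\subseteq\Lambda_A(X)$. Let $G=\mathrm{core}(X)$. Then $a\subseteq G$, and every $x\in G$ satisfies $\D_q\exists z\in G\,R(x,z)$ for all $q\in\Omega_p$. The claim follows from Proposition \ref{prop:cover}.
\end{claimproof}

By Collection, there is an $R$-closed set $C$ that contains every good member of $G$: take the union of sufficiently many $R$-closed sets. We verify that $G\cup C$ is $R$-closed. Members of $C$ have successors in $C$. If $x\in G$, then either $x$ has a successor in $G$ or $p$ holds. In the latter case $x$ is good, so it lies in $C$ and has a successor there.

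Since $a\subseteq G\cup C$, every member of $a$ is good. Hence $p$ holds.
\end{proof}

\begin{thmtwo}
Over $\IZF$ + ZL, DC is equivalent to RDC.
\end{thmtwo}
\begin{proof}
DC is an instance of RDC. For the converse we argue as in \cite{Aczel}. By Theorem 1, the starting point $x_0$ lies in an $R$-closed set $b\subseteq\X$, and DC applies to $b$.
\end{proof}

The last proof uses a form of the $\varphi$-covers of \cite{YaoPlenitude} that keeps track of truth values.

\begin{thmthree}
$\IZF$ + ZL + DC proves RP.
\end{thmthree}
\begin{proof}
Fix $\varphi$. Call $v$ a \textit{cover} of $u$ if $v$ is transitive, $u\subseteq v$, and the following holds for each subformula of $\varphi$ of the form $\exists y\,\psi(\vec x,y)$ or $\forall y\,\psi(\vec x,y)$:
$$\forall\vec x\in u\ \forall y\ \exists y'\in v\ \bigl(\psi(\vec x,y)\leftrightarrow\psi(\vec x,y')\bigr).$$
Every set has a cover. Indeed, for each tuple $\vec x\in u$ and each $r\in\Omega$, collect a $y$ with $\psi(\vec x,y)\leftrightarrow r$ if there is one, and then take a transitive closure.

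By Theorem 2, any set $u_0$ begins a sequence $\<u_n\mid n\in\omega>$ in which each term covers the previous one. Let $t=\bigcup_nu_n$. It is transitive, and every finite tuple from $t$ lies in some $u_n$. So for $\vec x\in t$, the formula $\psi(\vec x,y)$ takes the same truth values as $y$ ranges over $t$ as it does when $y$ ranges over all sets. Restricting either quantifier to $t$ therefore changes nothing. By induction on subformulas, $\varphi(\vec x)\leftrightarrow\varphi^t(\vec x)$ for all $\vec x\in t$.
\end{proof}

\noindent Two questions remain. The first is whether DC can be dropped from Theorem 3. It is used only to make the family of covers directed, which RRS alone does not guarantee. The second is whether ZL can be dropped from Theorem 1. Since ZL was used only in Lemma \ref{lemma:comparison}, the conclusion of that lemma cannot hold in a countermodel to RRS.

\begin{thebibliography}{99}

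\bibitem{Aczel} P. Aczel, \textit{The relation reflection scheme}, Mathematical Logic Quarterly 54 (2008), 5--11.

\bibitem{AczelRathjen} P. Aczel and M. Rathjen, \textit{Notes on constructive set theory}, Report 40, Institut Mittag-Leffler, 2000/2001.

\bibitem{Bell} J. L. Bell, \textit{Zorn's lemma and complete Boolean algebras in intuitionistic type theories}, Journal of Symbolic Logic 62 (1997), 1265--1279.

\bibitem{ErdosRado} P. Erd\H os and R. Rado, \textit{A partition calculus in set theory}, Bulletin of the American Mathematical Society 62 (1956), 427--489.

\bibitem{Friedman73} H. Friedman, \textit{The consistency of classical set theory relative to a set theory with intuitionistic logic}, Journal of Symbolic Logic 38 (1973), 315--319.

\bibitem{Friedman78} H. Friedman, \textit{Classically and intuitionistically provably recursive functions}, in: Higher Set Theory, Lecture Notes in Mathematics 669, Springer, 1978, 21--27.

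\bibitem{FriedmanScedrov} H. Friedman and A. \v S\v cedrov, \textit{The lack of definable witnesses and provably recursive functions in intuitionistic set theories}, Advances in Mathematics 57 (1985), 1--13.

\bibitem{FGK} S.-D. Friedman, V. Gitman and V. Kanovei, \textit{A model of second-order arithmetic satisfying AC but not DC}, Journal of Mathematical Logic 19 (2019). arXiv:1808.04732.

\bibitem{GlazerYao} E. Glazer and B. Yao, \textit{Reflection principles in ZFU}, manuscript, as reported in \cite{YaoPlenitude}.

\bibitem{Grayson} R. J. Grayson, \textit{Heyting-valued models for intuitionistic set theory}, in: Applications of Sheaves, Lecture Notes in Mathematics 753, Springer, 1979, 402--414.

\bibitem{YaoAxiom} B. Yao, \textit{Axiomatization and forcing in set theory with urelements}, Journal of Symbolic Logic, doi:10.1017/jsl.2024.58. arXiv:2212.13627.

\bibitem{YaoPlenitude} B. Yao, \textit{Plenitudinous urelements and the definability of cardinality}, arXiv preprint, 2025.

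\end{thebibliography}

\end{document}
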